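\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\lrangle}[1]{\langle #1 \rangle}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\title{Homaloidal polynomials and local functional equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

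\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a homogeneous polynomial on $\R^n$. We prove that a non-rational complex power of $P$ has an elementary Fourier transform on some open set if and only if $P$ is homaloidal. We express this transform through the multiplicative Legendre transform and the Hessian of $P$, up to a factor polynomial in the exponent. This answers a question of Etingof, Kazhdan and Polishchuk for powers of a form. We then solve the problem of Kogiso and Sato of characterizing the irreducible forms with a local functional equation of Sato's type: they are the forms with nonzero Hessian that satisfy a Cayley identity. In degree at most four, they are exactly the homaloidal forms whose Legendre transform is a polynomial. No group action is assumed.
\end{abstract}

{\scriptsize
\begin{tabular}{ll}
\textbf{MSC (2020)} & Primary 11S90; Secondary 14E07, 14F10, 42B10 \\
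\textbf{Keywords} & Local functional equations, homaloidal polynomials, $b$-functions
\end{tabular}}

\tableofcontents

\section{Introduction}
For a few remarkable polynomials, the Fourier transform of a complex power is again a complex power. Let $P$ be a real form (that is, a homogeneous polynomial) of degree $d \geq 1$ in $n$ variables, and let $\Omega_1, \ldots, \Omega_\nu$ be the connected components of $\{x \in \R^n : P(x) \neq 0\}$. The function equal to $|P|^s$ on $\Omega_i$ and to zero elsewhere extends to a meromorphic family of tempered distributions $|P|_i^s$. A \emph{local functional equation} for $P$ is an identity
\begin{equation}\label{eqn:LFE}
\FF\left(|P|_i^s\right) = \sum_j \gamma_{ij}(s)\, |P^*|_j^{-s-n/d}, \qquad i = 1, \ldots, \nu,
\end{equation}
where $\FF$ is the Fourier transform, $P^*$ is another real form of degree $d$, and the $\gamma_{ij}$ are meromorphic functions. The fundamental theorem of M.\ Sato provides such an identity for the basic relative invariant of an irreducible regular prehomogeneous vector space \cite{SS74,Ki03}. Its proof rests on the uniqueness of relatively invariant distributions on an open orbit.

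The phenomenon is not confined to prehomogeneous spaces. Faraut and Kor\'anyi \cite[Chapter XVI]{FK94} found further examples using representations of Jordan algebras. F.\ Sato \cite{Sa07} showed that functional equations can be pulled back along suitable quadratic maps, and Kogiso and Sato \cite{KS16} thereby obtained the Clifford quartic forms, most of which are not prehomogeneous. In \cite{KS18} they treated the polarizations of homaloidal polynomials. Each of these results exploits the special shape of the polynomials at hand. Two general questions have been raised.
\begin{enumerate}
\item[(a)] When is the Fourier transform of $|P|^s$ an elementary function? This is a case of the main question of Etingof, Kazhdan and Polishchuk \cite[\S 1.2]{EKP02}, who also allow several polynomials and an exponential factor. They proved a necessary condition when the phase of that factor has nonzero Hessian, and gave criteria for monomials.
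\item[(b)] Which irreducible forms satisfy \eqref{eqn:LFE}? This is stated as an open problem in the introduction of \cite{KS16}.
\end{enumerate}

To state our answers, put $\varphi := \nabla \log P$. The form $P$ is \emph{homaloidal} if $\varphi$ is a birational map of $\CC^n$. In that case the identities
\begin{equation}\label{eqn:Legendre}
P_*(\varphi(x)) = \frac{1}{P(x)}, \qquad H(\varphi(x)) = \det\left(\partial_a \partial_b \log P(x)\right)
\end{equation}
define real rational functions $P_*$ and $H$, homogeneous of degrees $d$ and $2n$. One calls $P_*$ the \emph{multiplicative Legendre transform} of $P$. We say that a smooth function on an open subset of $\R^n$ is \emph{elementary} if it vanishes nowhere and its logarithmic derivatives are rational. The nonzero elementary functions of \cite{EKP02} have this property away from a hypersurface. Denote by $b_P$ the Bernstein--Sato polynomial of $P$.

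\begin{theorem}\label{thm:elementary}
Let $P$ be a real form of degree $d \geq 1$.
\begin{enumerate}
\item[(i)] Let $\alpha \in \CC \smallsetminus \Q$, and let $T$ be a nonzero linear combination of the $|P|_i^\alpha$. Then $\FF T$ is elementary on some nonempty open set if and only if $P$ is homaloidal.
\item[(ii)] Suppose $P$ is homaloidal. There exist
\begin{itemize}
\item a polynomial $R(s,\xi) = s^m + r_1(\xi) s^{m-1} + \cdots + r_m(\xi)$, not divisible by any $s - c$ with $c \in \CC$, whose coefficients are real rational functions homogeneous of degree zero,
\item a divisor $\beta(s) = \prod_{k=1}^d (s + a_k)$ of $b_P(s)$,
\item a nonzero real polynomial $\Delta(\xi)$,
\end{itemize}
such that on every connected component $O_j$ of $\{\xi \in \R^n : \Delta(\xi) \neq 0\}$ we have
\begin{equation}\label{eqn:main}
\FF\left(|P|_i^s\right) = \gamma_{ij}(s)\, R(s,\xi)\, |P_*(\xi)|^{-s}\, |H(\xi)|^{-1/2}.
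\end{equation}
Here $\gamma_{ij}(s) = c_{ij}(s) \prod_{k=1}^d \Gamma(s + a_k)$, and $c_{ij}$ is a linear combination of the functions $e^{\pi \ii\, ks/2}$ with $k \in \Z$, $|k| \leq d$.
\end{enumerate}
\end{theorem}

Thus for a homaloidal form, the stationary phase expansion terminates once a gamma factor is removed, and the resulting finite formula is exact. The answer to (b) involves the identities named after Cayley's formula for the determinant \cite{CSS13}.

\begin{theorem}\label{thm:LFE}
Let $P$ be a real form of degree $d \geq 2$, irreducible over $\R$. The following are equivalent.
\begin{enumerate}
\item[(i)] $P$ satisfies a local functional equation \eqref{eqn:LFE}.
\item[(ii)] $\det(\partial_a \partial_b P)$ is not identically zero, and $P$ satisfies a Cayley identity: there are polynomials $Q \in \CC[\xi_1, \ldots, \xi_n]$ and $b \in \CC[s] \smallsetminus \{0\}$ with $Q(\partial) P^{s+1} = b(s) P^s$.
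\item[(iii)] $P$ is homaloidal, $P_*$ is a polynomial, and $R = 1$.
\end{enumerate}
When they hold, $P^*$ is a multiple of $P_*$, and
\[ P_*(\partial) P^{s+1} = b_P(s) P^s, \qquad P(\partial) P_*^{s+1} = b_P(s) P_*^s, \qquad b_P(s) = (-1)^d\, b_P\left(-s-1-\tfrac{n}{d}\right). \]
For $P^* = P_*$, the matrix $(\gamma_{ij})$ is square and invertible, and its entries have the shape given in Theorem \ref{thm:elementary} with $\beta = b_P$.
\end{theorem}

Condition (ii) can be decided by a finite algebraic computation, and it depends only on the complexification of $P$. In low degree it becomes purely geometric.

\begin{theorem}\label{thm:quartic}
An irreducible real form $P$ of degree $2 \leq d \leq 4$ satisfies a local functional equation if and only if $P$ is homaloidal and $P_*$ is a polynomial.
\end{theorem}

The substance of this theorem is the case $d = 4$. Cubic forms with the stated property are prehomogeneous \cite{CS13}, whereas quartic ones need not be \cite{KS16}. We know no homaloidal form with $R \neq 1$, but we do not prove that none exists. In particular, we leave open whether the bound on the degree in Theorem \ref{thm:quartic} can be removed. Exponential factors and non-Archimedean fields are not treated here.

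The proofs replace the open orbit by a statement of rank one. The formal power $P^s$ generates a module over the Weyl algebra, which becomes holonomic over $\CC(s)$. Using Kashiwara's description of its characteristic variety \cite{Ka76}, we show that the generic rank of its Fourier transform is the degree of $\varphi$. The comparison of characteristic varieties under Fourier transform goes back to Hotta--Kashiwara \cite{HK84} and Brylinski \cite{Br86}, and for reductive prehomogeneous spaces the Fourier transforms of these modules were determined by Gyoja \cite{Gy91}. What we need in addition is finiteness over the parameter $s$.

When the rank is one, we obtain first order differential equations which are compatible with the shift $s \mapsto s+1$. Such systems have a rigid shape, by an argument of Ore--Sato type (cf.\ \cite{CFFL11}). We identify their coefficients by stationary phase, as is done in \cite[\S 2]{EKP02}. The $b$-function then serves to pass from identities on an open set to identities of distributions.

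\subsection*{Organization of this article}
Basic facts on homaloidal forms are gathered in \S\ref{sec:homaloidal}, and those on complex powers in \S\ref{sec:powers}. The rank is computed in \S\ref{sec:Fourier}, and the case of rank one is analyzed in \S\ref{sec:rank-one}. Theorems \ref{thm:elementary}, \ref{thm:LFE} and \ref{thm:quartic} are proved in \S\ref{sec:zeta}, \S\ref{sec:LFE} and \S\ref{sec:quartic}, respectively.

\subsection*{Conventions}
We write $x = (x_1, \ldots, x_n)$ and $\xi = (\xi_1, \ldots, \xi_n)$ for dual coordinates, and set $\FF\Phi(\xi) = \int \Phi(x) e^{-\ii \lrangle{x,\xi}} \dd x$. Another choice of additive character changes the $\gamma_{ij}$ only by elementary exponential factors. We put $U := \{x \in \CC^n : P(x) \neq 0\}$ and $K := \CC(\xi)$. The exterior derivative $\dd$ of an element of $K(s)$ is taken in $\xi$ alone.

The Weyl algebra $D = \CC\lrangle{x, \partial}$ is graded by \emph{weight}: $x_a$ has weight $1$ and $\partial_a$ has weight $-1$. Its Euler operator is $E = \sum_a x_a \partial_a$. We denote by $L \mapsto \hat{L}$ the isomorphism onto the Weyl algebra $\hat{D}$ in the variables $\xi$ given by
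\[ \partial_a \longmapsto \xi_a, \qquad x_a \longmapsto -\partial_{\xi_a}, \]
and we use it to regard $D$-modules as $\hat{D}$-modules. If $L$ has weight $w$ and $T$ is a tempered distribution, then
\begin{equation}\label{eqn:weight}
\FF(LT) = (\ii)^{-w}\, \hat{L}\, \FF T.
\end{equation}

\section{Homaloidal polynomials}\label{sec:homaloidal}
Throughout, $P$ is a real form of degree $d \geq 1$. The map $\varphi: U \to \CC^n$ is homogeneous of degree $-1$ and satisfies $\lrangle{x, \varphi(x)} = d$.

\begin{definition}
The \emph{polar degree} $\delta = \delta(P)$ is the degree of $\varphi$ if $\varphi$ is dominant, and zero otherwise.
\end{definition}

By homogeneity, $\delta$ is also the degree of the polar map $\mathbb{P}^{n-1} \dashrightarrow \mathbb{P}^{n-1}$ defined by $\nabla P$. The form $P$ is homaloidal exactly when $\delta = 1$. For $d \geq 2$, Euler's identity gives
\begin{equation}\label{eqn:Hessian}
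\det(\partial_a \partial_b \log P) = -(d-1)^{-1} P^{-n} \det(\partial_a \partial_b P),
\end{equation}
so $\delta \geq 1$ if and only if the Hessian of $P$ is nonzero. Part (i) of the next lemma is from \cite[\S 3.3]{EKP02}.

\begin{lemma}\label{lem:Legendre}
Suppose $\delta \geq 1$, and let $Q$ be a rational function with $Q \circ \varphi = 1/P$.
\begin{enumerate}
\item[(i)] $P$ is homaloidal, $Q = P_*$, and the inverse of $\varphi$ is $\nabla \log P_*$.
\item[(ii)] If $P_*$ is a polynomial, then $\varphi$ is an isomorphism of $U$ onto $U^* := \{P_* \neq 0\}$.
\item[(iii)] If moreover $P$ is irreducible over $\R$, then $2n/d \in \Z$ and $H = c P_*^{2n/d}$ for some $c \in \R^\times$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Jacobian matrix $\varphi'$ is symmetric and generically invertible. Differentiating $\log Q \circ \varphi = -\log P$ gives $\varphi' \cdot (\nabla \log Q)(\varphi) = -\varphi$, while Euler's identity gives $\varphi' \cdot x = -\varphi$. This proves (i).

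For (ii), the identities $P_* \circ \varphi = 1/P$ and $P \circ \varphi^{-1} = 1/P_*$ show that $\varphi$ maps $U$ to $U^*$ and that $\nabla \log P_*$ maps $U^*$ to $U$. Consequently $\det \varphi'$ is a unit of $\R[x, 1/P]$. If $P$ is irreducible, this unit is a constant times a power of $P$. It has degree $-2n$, whence (iii).
\end{proof}

\begin{example}
The basic relative invariants of irreducible regular prehomogeneous vector spaces are homaloidal, and so are the Clifford quartic forms \cite{KS16}. In these cases $P_*$ is a polynomial. A form defining a smooth projective hypersurface has $\delta = (d-1)^{n-1}$, so it is not homaloidal when $d \geq 3$ and $n \geq 2$.
\end{example}

\begin{example}
Let $c_1, \ldots, c_k$ be real forms of degree $e \geq 1$ which define a Cremona transformation of $\mathbb{P}^{k-1}$. Then $P(x,y) = \sum_a y_a c_a(x)$ is homaloidal. Indeed, suppose $\varphi(x,y) = (\xi, \eta)$ at a general point. The vector $\eta = c(x)/P$ determines the line through $x$. The relation $\lrangle{x, \xi} = e$ then determines $x$, hence also the value of $P$. Finally $y$ is recovered from the linear equations $P \xi = \sum_a y_a \nabla c_a(x)$.
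\end{example}

\begin{example}
If $f$ is a homaloidal form on $\CC^n$, then $|f|^2$ is a homaloidal form on $\R^{2n}$, since it complexifies to $f(z) \bar{f}(w)$. Hence Theorem \ref{thm:elementary} applies to the powers $|f|^{2s}$ over $\CC$. For each $n \geq 4$ there are irreducible homaloidal forms on $\CC^n$ of every large degree \cite{CRS08}.
\end{example}

\section{Holonomic \texorpdfstring{$D$}{D}-modules: complex powers}\label{sec:powers}
Consider the $D[s]$-modules
\[ M := \CC[x, P^{-1}, s]\, P^s \; \supset \; N := D[s]\, u, \qquad u := P^s. \]
Since $Eu = dsu$, we have $N = Du$. The annihilators of $u$ in $D$ and in $D[s]$ are spanned by weight-homogeneous operators, because operators of distinct weights send $u$ to elements of distinct degrees of homogeneity in $x$. The shift
\[ t\left(a(x,s) P^s\right) := a(x,s+1)\, P \cdot P^s \]
is a $D$-linear bijection of $M$ with $ts = (s+1)t$ and $tN \subset N$.

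Let $I \subset \CC[x,\xi]$ be the ideal generated by the principal symbols of the operators in $D$ that annihilate $u$. Put
\[ W^\circ := \left\{ (x, \sigma \varphi(x)) : x \in U, \; \sigma \in \CC^\times \right\} \subset \CC^n \times \CC^n, \]
and let $W$ be its Zariski closure, an irreducible variety of dimension $n+1$. We shall use the following results.

\begin{theorem}[Bernstein \cite{Be72}, Kashiwara \cite{Ka76}]\label{thm:BK}
\leavevmode
\begin{enumerate}
\item[(i)] The polynomials $b \in \CC[s]$ with $b(s) u \in D[s]\, tu$ form a nonzero ideal. Its monic generator $b_P$ has only negative rational roots.
\item[(ii)] The characteristic variety of the $D$-module $N$, that is, the zero set of $I$, equals $W$.
\end{enumerate}
\end{theorem}

For $\alpha \in \CC$ put $M_\alpha := M/(s-\alpha)M = \CC[x, P^{-1}] P^\alpha$.

\begin{lemma}\label{lem:simple}
If $\alpha \notin \Q$, then $M_\alpha$ is a simple $D$-module and $N/(s-\alpha)N \to M_\alpha$ is an isomorphism. Likewise, $\CC(s) \otimes_{\CC[s]} N$ is a simple module over $\CC(s) \otimes D$.
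\end{lemma}
\begin{proof}
By Theorem \ref{thm:BK}(i), every element of $M/N$ is killed by some product $b_P(s-1) \cdots b_P(s-k)$. Hence $s - \alpha$ acts bijectively on $M/N$, which gives the isomorphism. For the same reason $\CC(s) \otimes N = \CC(s) \otimes M$.

A nonzero submodule of $M_\alpha$ contains $a P^\alpha$ for some nonzero polynomial $a$. Choose a multi-index $\mu$ such that $\partial^\mu a$ is a nonzero constant. For large $k$ the operator $P^k \prod_b (\partial_b - \alpha \varphi_b)^{\mu_b}$ lies in $D$, and it sends $a P^\alpha$ to $(\partial^\mu a) P^{\alpha+k}$. Since $b_P$ does not vanish on $\alpha + \Z$, the element $P^{\alpha+k}$ generates $M_\alpha$. The same argument works over $\CC(s)$.
\end{proof}

We turn to distributions. For $\Re(s) > k$ the function $|P|_i^s$ is of class $C^k$, and its derivatives of order at most $k$ vanish outside $\Omega_i$. Thus every identity between formal powers of $P$ holds for these functions when $\Re(s)$ is large, provided we account for the sign $\varepsilon_i$ of $P$ on $\Omega_i$:
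\begin{equation}\label{eqn:sign}
P \cdot |P|_i^s = \varepsilon_i |P|_i^{s+1}.
\end{equation}
As in \cite{Be72}, Theorem \ref{thm:BK}(i) now continues $|P|_i^s$ meromorphically as a tempered distribution, with poles at negative rational numbers only.

\begin{lemma}\label{lem:equations}
If $L \in D[s]$ annihilates $u$, then $L\, |P|_i^s = 0$ and $\hat{L}\, \FF(|P|_i^s) = 0$. If $\alpha \notin \Q$ and $T$ is a nonzero linear combination of the $|P|_i^\alpha$, then $P^\alpha \mapsto \FF T$ extends to an isomorphism $M_\alpha \to \hat{D} \cdot \FF T$ of $\hat{D}$-modules.
\end{lemma}
\begin{proof}
The first identity holds for large $\Re(s)$, hence everywhere. For the second we may assume that $L$ is weight-homogeneous and apply \eqref{eqn:weight}. It follows that $\hat{D} \cdot \FF T$ is a nonzero quotient of $N/(s-\alpha)N$, and we conclude by Lemma \ref{lem:simple}.
\end{proof}

\section{Holonomic \texorpdfstring{$D$}{D}-modules: Fourier transform}\label{sec:Fourier}
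From now on we view $N$ as a $\hat{D}[s]$-module and localize it:
\[ N_K := K \otimes_{\CC[\xi]} N, \qquad \MM := K(s) \otimes_{K[s]} N_K. \]
The operators $\partial_{\xi_a}$ act on both spaces by the Leibniz rule.

\begin{proposition}\label{prop:rank}
The $K[s]$-module $N_K$ is finitely generated of rank $\delta$, and it is zero if $\delta = 0$. Moreover, there exist $l \geq 1$ and a nonzero real polynomial $\Delta(\xi)$ such that, in $N$,
\begin{equation}\label{eqn:finite-type}
\Delta\, \partial_\xi^\mu u \in \sum_{|\mu'| < l} \CC[\xi, s]\, \partial_\xi^{\mu'} u \qquad \text{whenever } |\mu| = l.
\end{equation}
\end{proposition}
\begin{proof}
Filter $D$ by the degree in $x$, which is the order filtration of $\hat{D}$. Give $N$ the induced filtration
\[ G_l N := \sum_{|\mu| \leq l} \CC[\xi]\, \partial_\xi^\mu u. \]
In an operator of weight $w$, the degree in $x$ of each monomial exceeds its degree in $\partial$ by $w$. Such an operator therefore has the same principal symbol for the two filtrations of $D$. The annihilator of $u$ is spanned by such operators, so $\gr^G N = \CC[x,\xi]/I$. It follows that
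\[ A := \gr^G N_K = K \otimes_{\CC[\xi]} \CC[x,\xi]/I, \]
graded by the degree in $x$. Since $s \cdot Lu = L (E/d) u$ for $L \in D$, the operator $s$ maps $G_l$ to $G_{l+1}$. It induces multiplication by
\[ \sigma := \lrangle{x,\xi}/d \]
on $A$. On $W^\circ$, this function is the parameter that was called $\sigma$ before.

The scheme $\operatorname{Spec} A$ is the generic fiber of $\operatorname{Spec} \CC[x,\xi]/I$ over the $\xi$-space. By Theorem \ref{thm:BK}(ii), its underlying set is the generic fiber of $W$. We examine $W^\circ$ and its complement in turn.

On the open set $\{P \sigma \neq 0\}$, the equations $\xi = \sigma \varphi(x)$ define $W^\circ$ as a reduced closed subscheme, because they are linear in $\xi$ and of constant rank $n-1$. The elements $P\xi_a - \sigma\, \partial_a P$ belong to $I$, being the symbols of the operators $P \partial_a - (\partial_a P) E/d$. Hence $W^\circ$ is open in $W$, and $I$ is its reduced ideal there. The substitution $x = \sigma y$ identifies $W^\circ$ with $U \times \CC^\times$ and turns the projection to $\xi$ into $(y, \sigma) \mapsto \varphi(y)$.

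If $\delta = 0$, then $W$ does not dominate the $\xi$-space. Thus $A = 0$ and $N_K = 0$. If $\delta \geq 1$, the generic fiber of $W^\circ$ is $\operatorname{Spec} \CC(y)[\sigma, \sigma^{-1}]$, where $\CC(y)$ is an extension of $K$ of degree $\delta$.

The complement $W \smallsetminus W^\circ$ has dimension at most $n$, so its generic fiber is finite. That fiber is stable under scaling of $x$, and is therefore contained in $\{x = 0\}$. We conclude that $A/\sigma A$ has finite dimension over $K$, and that $A[\sigma^{-1}]$ is free of rank $\delta$ over $K[\sigma, \sigma^{-1}]$. So $A$ is a finitely generated graded $K[\sigma]$-module of rank $\delta$.

Lifting homogeneous generators, we see that $N_K$ is finitely generated over $K[s]$ and that $G$ is a good filtration of this module. Its rank is $\delta$, since $\dim_K G_l N_K = \delta l + O(1)$.

Finally, choose $l \geq 1$ with $A_l = \sigma A_{l-1}$. Then $G_l N_K = G_{l-1} N_K + s\, G_{l-1} N_K$, and clearing denominators gives \eqref{eqn:finite-type}. Multiplying $\Delta$ by its complex conjugate makes it real.
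\end{proof}

\begin{corollary}\label{cor:injective}
If $\delta \geq 1$, the map $N \to \MM$ is injective.
\end{corollary}
\begin{proof}
The module $N$ embeds in $\CC(s) \otimes N$, which is simple by Lemma \ref{lem:simple}. The latter maps to $\MM$ with image spanning $\MM$ over $K(s)$, and $\MM \neq 0$.
\end{proof}

\begin{corollary}\label{cor:necessity}
Let $\alpha$ and $T$ be as in Theorem \ref{thm:elementary}(i). If $\FF T$ is elementary on a nonempty open set, then $\delta = 1$.
\end{corollary}
\begin{proof}
Let $F$ be the restriction of $\FF T$ to that set. By Lemmas \ref{lem:simple} and \ref{lem:equations}, $M_\alpha$ is isomorphic to its nonzero quotient $\hat{D} F$. All derivatives of $F$ are rational multiples of $F$. Hence
\[ N_K/(s-\alpha) N_K \simeq K \otimes_{\CC[\xi]} M_\alpha \]
has dimension one over $K$. By Proposition \ref{prop:rank}, this dimension is at least $\delta$, and it vanishes if $\delta = 0$.
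\end{proof}

\section{The case of rank one}\label{sec:rank-one}
In this section $P$ is homaloidal, so that $\MM = K(s) u$ by Proposition \ref{prop:rank} and Corollary \ref{cor:injective}. The shift $t$ extends to $\MM$, where it commutes with $K$ and with the $\partial_{\xi_a}$. Write
\[ \partial_{\xi_a} u = \theta_a u, \qquad \theta := \sum_a \theta_a\, \dd \xi_a, \qquad tu = \rho u, \]
with $\theta_a \in K(s)$ and $\rho \in K(s)^\times$. The form $\theta$ is closed. It has real coefficients, since $P$ is real. The relation $Eu = dsu$ becomes
\begin{equation}\label{eqn:Euler}
\sum_a \xi_a \theta_a = -ds - n.
\end{equation}
Together with closedness, this shows that each $\theta_a$ is homogeneous of degree $-1$ in $\xi$. Comparing $t\, \partial_{\xi_a} u$ with $\partial_{\xi_a} tu$ yields
\begin{equation}\label{eqn:compatible}
\theta(s+1) - \theta(s) = \frac{\dd \rho}{\rho}.
\end{equation}

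Call a monic irreducible polynomial $\pi \in K[s]$ \emph{moving} if $\dd \pi \neq 0$. The other monic irreducible polynomials are the $s - c$ with $c \in \CC$. If $\pi$ is moving, then $\dd \pi$ has smaller degree in $s$ than $\pi$, so $\pi$ does not divide it.

\begin{lemma}\label{lem:structure}
There exist a product $R \in K[s]$ of moving polynomials, an element $h \in K^\times$, a rational $1$-form $\theta_0$ independent of $s$, and a quotient $\beta$ of two monic polynomials in $\CC[s]$, such that
\[ \theta = \frac{\dd R}{R} + s\, \frac{\dd h}{h} + \theta_0, \qquad \rho = \beta(s)\, h\, \frac{R(s+1)}{R(s)}. \]
\end{lemma}
\begin{proof}
Expand $\theta$ in partial fractions with respect to $s$ over $K$. At a monic irreducible $\pi$, the polar part of $\dd \rho/\rho$ is an integer multiple of $\dd \pi/\pi$. The translates $\pi(s+k)$, $k \in \Z$, are distinct, and $\theta$ has no pole at them for $k \ll 0$. By \eqref{eqn:compatible} and induction on $k$, the polar part of $\theta$ at each $\pi$ is $m_\pi\, \dd \pi/\pi$ for some $m_\pi \in \Z$. In particular it is zero unless $\pi$ is moving. Put $R := \prod \pi^{m_\pi}$, the product being taken over the moving $\pi$.

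We claim that $m_\pi \geq 0$. Choose $a$ with $\partial_{\xi_a} \pi \neq 0$, and write $m = m_\pi$. The coefficient of $u$ in $\partial_{\xi_a}^k u$ equals
\[ m(m-1) \cdots (m-k+1)\, (\partial_{\xi_a} \pi)^k\, \pi^{-k} \]
plus terms with a pole of lower order at $\pi$. If $m < 0$, these poles have unbounded order as $k$ grows. This is impossible, because the image of $N_K$ in $K(s) u$ is finitely generated over $K[s]$.

The form $\theta' := \theta - \dd R/R$ is polynomial in $s$. Put $\rho' := \rho\, R(s)/R(s+1)$. Then $\dd \rho'/\rho' = \theta'(s+1) - \theta'(s)$ is also polynomial in $s$, so $\rho'$ has no moving factor. Thus $\rho' = \beta(s) h$, and $\theta'(s+1) - \theta'(s) = \dd h/h$. This forces $\theta' = s\, \dd h/h + \theta_0$.
\end{proof}

\begin{lemma}\label{lem:stationary}
We have $\dd h/h = -\dd P_*/P_*$ and $\theta_0 = -\frac{1}{2}\, \dd H/H$.
\end{lemma}
\begin{proof}
Write $\theta_a = e_a/e$ with $e, e_a \in \CC[\xi,s]$ homogeneous in $\xi$. Define $L_a \in D[s]$ by $\hat{L}_a = e\, \partial_{\xi_a} - e_a$. It is weight-homogeneous, and it annihilates $u$ in $N$ by Corollary \ref{cor:injective}.

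Choose a real point $x_0 \in U$ at which $\varphi$ is a local diffeomorphism. We may assume that at $\xi_0 := \varphi(x_0)$ the functions $h^{\pm 1}$, the form $\theta_0$ and the coefficients of $R$ are regular, and that the leading coefficient of $e$ in $s$ does not vanish. Let $\chi$ be a smooth function equal to $1$ near $x_0$, supported in a small ball inside $U$ on which $\varphi$ is injective. For large $\tau > 0$ and $s = \ii\, \tau$, put
\[ J(\tau, \xi) := \FF\left(\chi |P|^s\right)(\tau \xi) = \int \chi(x)\, e^{\ii\, \tau \left( \log|P(x)| - \lrangle{x,\xi} \right)}\, \dd x. \]
For $\xi$ near $\xi_0$, the phase has exactly one critical point on the support of $\chi$, namely $\varphi^{-1}(\xi)$. This point is nondegenerate, and $\chi = 1$ near it. The critical value is $-\log|P_*(\xi)| - d$, and the Hessian determinant is $H(\xi)$.

The method of stationary phase \cite[Theorem 7.7.6]{Ho90} gives
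\[ J = C \tau^{-n/2} e^{-ds}\, |P_*|^{-s} \left( |H|^{-1/2} + O(\tau^{-1}) \right), \qquad C \neq 0, \]
and the remainder estimate also holds for derivatives in $\xi$. Hence
\begin{equation}\label{eqn:dlogJ}
\frac{\dd J}{J} = -s\, \frac{\dd P_*}{P_*} - \frac{1}{2} \frac{\dd H}{H} + O(\tau^{-1}).
\end{equation}

On the other hand, $L_a(\chi |P|^s)$ is a finite sum of terms $\tau^k \chi_k |P|^s$, where $\chi_k$ is smooth, independent of $\tau$, and supported in the support of $\nabla \chi$. The phase has no critical point there, so the Fourier transform of this function at $\tau \xi$ is $O(\tau^{-\infty})$. By \eqref{eqn:weight} and homogeneity, $\partial_{\xi_a} J = \theta_a J + O(\tau^{-\infty})$. Since $R$ is monic, $\dd R/R = O(1/s)$, and therefore
\[ \frac{\dd J}{J} = s\, \frac{\dd h}{h} + \theta_0 + O(\tau^{-1}). \]
Comparison with \eqref{eqn:dlogJ} proves both identities near $\xi_0$ in $\R^n$, hence as identities of rational forms.
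\end{proof}

\begin{proposition}\label{prop:Psi}
There is an isomorphism of $\hat{D}[s]$-modules $\MM \simeq K(s)\, P_*^{-s} H^{-1/2}$, linear over $K(s)$, which sends $u$ to
\[ \Psi(s) := R(s,\xi)\, P_*^{-s} H^{-1/2}. \]
The coefficients of $R$ are real and homogeneous of degree zero. The function $\beta$ is a monic polynomial of degree $d$ dividing $b_P$, and
\begin{equation}\label{eqn:shift}
tu = \frac{\beta(s)}{P_*}\, \frac{R(s+1,\xi)}{R(s,\xi)}\, u, \qquad \text{that is,} \qquad P(-\partial_\xi) \Psi(s) = \beta(s) \Psi(s+1).
\end{equation}
\end{proposition}
\begin{proof}
By Lemmas \ref{lem:structure} and \ref{lem:stationary}, $\theta$ is the logarithmic derivative of $\Psi$. This gives the isomorphism. The polynomial $R$ is determined by the polar parts of $\theta$, so it is real. It is homogeneous of degree zero by \eqref{eqn:Euler}.

Since $tu = Pu$ in $N$, we have $\rho \Psi = P(-\partial_\xi) \Psi$. Hence
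\[ \rho R = \beta(s)\, h\, R(s+1) \]
is a polynomial in $s$. Its leading term is $s^{m+d} P(\nabla \log P_*) = s^{m+d}/P_*$, where $m = \deg_s R$. As $R(s+1)$ has only moving factors, $\beta$ is a polynomial. Comparing leading terms gives $\deg \beta = d$ and $h = 1/P_*$, which proves \eqref{eqn:shift}.

Finally, write $b_P(s) u = L\, tu$ with $L \in D[s]$. Then $b_P(s) \Psi(s) = \beta(s)\, \hat{L} \Psi(s+1)$, and $\hat{L} \Psi(s+1)$ lies in $K[s]\, P_*^{-s} H^{-1/2}$. So $\beta$ divides $b_P R$ in $K[s]$. It is prime to $R$, and thus divides $b_P$.
\end{proof}

\section{Fourier transforms of zeta distributions}\label{sec:zeta}
\begin{proof}[Proof of Theorem \ref{thm:elementary}]
The necessity in (i) is Corollary \ref{cor:necessity}. Assume that $P$ is homaloidal. Take $R$ and $\beta$ from Proposition \ref{prop:Psi}, and $\Delta$ from Proposition \ref{prop:rank}. After replacing $\Delta$ by a multiple, we may assume that $P_*^{\pm 1}$, $H^{\pm 1}$ and the coefficients of $R$ are regular where $\Delta \neq 0$. On a component $O_j$ put
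\[ \Psi_j(s) := R(s,\xi)\, |P_*|^{-s} |H|^{-1/2}. \]
For every $s \in \CC$ this is a real analytic function on $O_j$. It is not identically zero, because $R$ has no factor $s - c$.

\medskip\noindent
\emph{Step 1: the formula.} Fix $s$ which is not a pole of $|P|_i^s$, and put $F := \FF(|P|_i^s)$. By \eqref{eqn:finite-type} and Lemma \ref{lem:equations}, on $O_j$ every derivative of $F$ of order $l$ is a combination of lower derivatives with analytic coefficients. Thus $F$ satisfies an elliptic equation with analytic coefficients and principal part $\sum_a \partial_{\xi_a}^{2l}$. It is therefore real analytic on $O_j$.

We also have $(e\, \partial_{\xi_a} - e_a) F = 0$, with $e$ and $e_a$ as in the proof of Lemma \ref{lem:stationary}. Exclude the finitely many $s$ for which $e(\cdot, s) = 0$. Then $F$ is a constant multiple of $\Psi_j(s)$ on a small ball, and hence on all of $O_j$ by analyticity.

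The constant is
\[ \gamma_{ij}(s) = \frac{\lrangle{\FF(|P|_i^s), \Phi}}{\lrangle{\Psi_j(s), \Phi}}, \qquad \Phi \in C_c^\infty(O_j). \]
At any given $s$ we can choose $\Phi$ so that the denominator is nonzero. So $\gamma_{ij}$ is meromorphic, and it is holomorphic wherever $|P|_i^s$ is. By continuation, \eqref{eqn:main} holds for all $s$.

\medskip\noindent
\emph{Step 2: non-vanishing.} Let $\alpha$ and $T$ be as in (i). On each $O_j$, the distribution $\FF T$ is a multiple of $\Psi_j(\alpha)$. Suppose that all these multiples are zero. Then $\FF T$ is a tempered distribution supported in $\{\Delta = 0\}$, so it is killed by a power of $\Delta$. The $\CC[\xi]$-torsion elements form a $\hat{D}$-submodule, so Lemma \ref{lem:equations} shows that $M_\alpha$ is torsion. This is absurd, since $K \otimes M_\alpha \simeq N_K/(s-\alpha)N_K$ has dimension at least one. Hence $\FF T$ is elementary on some ball, and (i) is proved.

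\medskip\noindent
\emph{Step 3: the gamma factors.} We follow the classical argument of \cite{SS74}. Let $\varepsilon_j^*$ be the sign of $P_*$ on $O_j$. Apply $\FF$ to \eqref{eqn:sign}, and use \eqref{eqn:weight} and \eqref{eqn:shift}. This gives
\[ \gamma_{ij}(s+1) = \varepsilon_i \varepsilon_j^*\, (\ii)^{-d}\, \beta(s)\, \gamma_{ij}(s). \]
Hence $c_{ij}(s) := \gamma_{ij}(s)/\prod_k \Gamma(s+a_k)$ has period $4$. It is holomorphic for $\Re(s) > 0$, so it is entire.

On the strip $1 \leq \Re(s) \leq 5$, the tempered distributions $|P|_i^s$ form a bounded family. Fix a nonzero $\Phi_0 \geq 0$ in $C_c^\infty(O_j)$, and test \eqref{eqn:main} against $|P_*|^s \Phi_0$. The Schwartz semi-norms of this test function grow polynomially in $s$. Its pairing with $\Psi_j(s)$ is the nonzero polynomial $\int R\, |H|^{-1/2} \Phi_0$ in $s$. So $\gamma_{ij}$ has polynomial growth in the strip. Stirling's formula now gives
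\[ c_{ij}(s) = O\left( |s|^C e^{\pi d |\Im(s)|/2} \right) \]
there, for some $C$. Consequently the Laurent expansion of $c_{ij}$ in $e^{\pi \ii\, s/2}$ involves only exponents $k$ with $|k| \leq d$.
\end{proof}

\section{Proof of the functional equation}\label{sec:LFE}
\begin{proof}[Proof of Theorem \ref{thm:LFE}]
(i) $\Rightarrow$ (iii). Since $\FF(|P|_1^s) \neq 0$, some coefficient $\gamma_{1j}$ in \eqref{eqn:LFE} is not identically zero. Corollary \ref{cor:necessity} shows that $P$ is homaloidal. Compare logarithmic derivatives in \eqref{eqn:LFE} and \eqref{eqn:main} on a suitable open set. We obtain
\[ -\left(s + \frac{n}{d}\right) \frac{\dd P^*}{P^*} = -s\, \frac{\dd P_*}{P_*} - \frac{1}{2} \frac{\dd H}{H} + \frac{\dd R}{R} \]
for all but countably many $s$, hence identically. As $\dd R/R = O(1/s)$, it follows that $P^*$ is proportional to $P_*$ and that $\dd R = 0$. Thus $P_*$ is a polynomial and $R = 1$.

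\medskip\noindent
(iii) $\Rightarrow$ (ii). The Hessian is nonzero by \eqref{eqn:Hessian}. By \eqref{eqn:shift} we have $P_*(\xi)\, tu = \beta(s) u$ in $\MM$. By Corollary \ref{cor:injective} this holds in $N$, which is to say that
\begin{equation}\label{eqn:Cayley}
P_*(\partial) P^{s+1} = \beta(s) P^s.
\end{equation}

\medskip\noindent
(ii) $\Rightarrow$ (iii). By homogeneity we may assume that $Q$ is a form of degree $d$. The quotient $Q(\partial) P^{s+1}/P^s$ is a polynomial in $s$ in which $s^d$ has coefficient $P \cdot (Q \circ \varphi)$. This coefficient is nonzero because $\varphi$ is dominant, and it is constant by hypothesis. After rescaling $Q$, Lemma \ref{lem:Legendre} shows that $P$ is homaloidal with $P_* = Q$. Comparing the Cayley identity with \eqref{eqn:shift}, we get
\[ \beta(s) R(s+1) = b(s) R(s). \]
Both $R(s)$ and $R(s+1)$ are products of moving polynomials, so they are equal. Hence $R = 1$.

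\medskip\noindent
(iii) $\Rightarrow$ (i). By Lemma \ref{lem:Legendre}(iii), $\Psi$ is a constant multiple of $P_*^{-s-n/d}$. By Corollary \ref{cor:injective}, the annihilator of $u$ in $\hat{D}[s]$ is exactly the annihilator of this formal power. In particular it contains the operators
\[ P_*\, \partial_{\xi_a} + \left(s + \frac{n}{d}\right) \partial_{\xi_a} P_*, \qquad a = 1, \ldots, n, \]
where the last term is multiplication by the derivative of $P_*$. So on the $j$-th component of $\{P_* \neq 0\}$ in $\R^n$, we have $\FF(|P|_i^s) = \gamma_{ij}(s) |P_*|^{-s-n/d}$. Up to a constant factor, these $\gamma_{ij}$ are among the functions of Theorem \ref{thm:elementary}.

It remains to rule out a contribution from the hypersurface $P_* = 0$. Fix $\alpha \notin \Q$, put $\alpha^* := -\alpha - n/d$, and consider
\[ S := \FF\left(|P|_i^\alpha\right) - \sum_j \gamma_{ij}(\alpha)\, |P_*|_j^{\alpha^*}. \]
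Apply Lemma \ref{lem:equations} to $P$ and to $P_*$. Every term on the right is killed by the annihilator of $P_*^{-s-n/d}$, specialized at $s = \alpha$. By Lemma \ref{lem:simple} for $P_*$, there is thus a $\hat{D}$-linear map from the simple module $\CC[\xi, P_*^{-1}]\, P_*^{\alpha^*}$ which sends $P_*^{\alpha^*}$ to $S$.

The tempered distribution $S$ is supported in $\{P_* = 0\}$, so it is killed by a power of $P_*$. The map is therefore not injective, and $S = 0$. This proves \eqref{eqn:LFE} for $s \notin \Q$, hence for all $s$.

\medskip\noindent
We now prove the last assertions. Identity \eqref{eqn:Cayley} shows that $b_P$ divides $\beta$, so $\beta = b_P$ by Proposition \ref{prop:Psi}. Replacing $s$ by $-s-1-n/d$ in \eqref{eqn:shift} gives
\[ P(\partial) P_*^{s+1} = \beta^*(s) P_*^s, \qquad \beta^*(s) := (-1)^d \beta\left(-s-1-\frac{n}{d}\right). \]
For two forms $A$ and $B$ of the same degree, the constants $A(\partial) B$ and $B(\partial) A$ are equal. Taking $A = P_*^k$ and $B = P^k$, we find
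\[ \beta(0) \cdots \beta(k-1) = \beta^*(0) \cdots \beta^*(k-1) \qquad \text{for all } k \geq 1. \]
The left side is nonzero because the roots of $\beta$ are negative. Hence $\beta^* = \beta$.

Finally, the matrix $(\gamma_{ij})$ is square by Lemma \ref{lem:Legendre}(ii). It is invertible because $\FF$ is injective and the $|P|_i^s$ are linearly independent.
\end{proof}

\section{Forms of degree at most four}\label{sec:quartic}
\begin{proof}[Proof of Theorem \ref{thm:quartic}]
The condition is necessary by Theorem \ref{thm:LFE}. Conversely, suppose that $f := P$ is irreducible and homaloidal and that $g := P_*$ is a polynomial. It suffices to show that $g(\partial) f^{s+1} \in \CC[s] f^s$, since the coefficient of $s^d$ will then be $1$.

Subscripts denote partial derivatives, and repeated indices are summed. In Steps 1 and 2, the derivatives of $g$ are evaluated at $\xi = \nabla f(x)$.

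\medskip\noindent
\emph{Step 1: identities in any degree.} By \eqref{eqn:Legendre} and Lemma \ref{lem:Legendre}(i), we have $g(\nabla f) = f^{d-1}$ and $g_a = f^{d-2} x_a$. Differentiating the second identity gives
\begin{equation}\label{eqn:second}
g_{ac} f_{cb} = f^{d-2} \delta_{ab} + (d-2) f^{d-3} x_a f_b, \qquad \text{so} \qquad g_{ab} f_{ab} = \left(n + d(d-2)\right) f^{d-2}.
\end{equation}
Let $(g^{ab})$ be the inverse of the matrix $(g_{ab})$. Euler's identity reads $g_{ab} f_b = (d-1) f^{d-2} x_a$, so \eqref{eqn:second} can be rewritten as
\[ f_{ab} = f^{d-2} g^{ab} + \frac{d-2}{d-1}\, \frac{f_a f_b}{f}. \]
The Jacobian determinant of $\nabla \log g = \varphi^{-1}$ is $1/H$. By Lemma \ref{lem:Legendre}(iii) and formula \eqref{eqn:Hessian} for $g$, the determinant $\det(g_{ab})$ is therefore a constant multiple of $g^\kappa$, where $\kappa := n - 2n/d$. Logarithmic differentiation yields
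\[ g^{ab} g_{abc} = \kappa\, \frac{g_c}{g} = \kappa\, \frac{x_c}{f}. \]
Euler's identity also gives $f_a f_b\, g_{abc} = (d-1)(d-2) f^{d-2} x_c$. Combining the last three formulas, we obtain
\[ f_{ab}\, g_{abc} = \left(\kappa + (d-2)^2\right) f^{d-3} x_c. \]
Put $X := f_{abc}\, g_{abc}$ and $Y := f_{ab}\, g_{abce}\, f_{ce}$. Taking the divergence of the preceding identity shows that
\begin{equation}\label{eqn:XY}
X + Y \in \CC \cdot f^{d-3}.
\end{equation}

\medskip\noindent
\emph{Step 2: the chain rule.} Write $[k] := (s+1) s \cdots (s+2-k)\, f^{s+1-k}$, so that $[1] = (s+1) f^s$. The chain rule gives
\[ g(\partial) f^{s+1} =
\begin{cases}
[2]\, g(\nabla f) + [1]\, g(\partial) f, & d = 2, \\[2pt]
[3]\, g(\nabla f) + \frac{1}{2} [2]\, g_{ab} f_{ab} + [1]\, g(\partial) f, & d = 3, \\[2pt]
[4]\, g(\nabla f) + \frac{1}{2} [3]\, g_{ab} f_{ab} + [2] \left( \frac{X}{6} + \frac{Y}{8} \right) + [1]\, g(\partial) f, & d = 4.
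\end{cases} \]
Here $g(\partial) f$ is a constant. By Step 1, this settles the cases $d = 2$ and $d = 3$.

Let $d = 4$. The $g_{abce}$ are constants and the $f_{abc}$ are linear forms, so
\[ Z := g_{abce}\, f_{abc}(x)\, \partial_e = \sum_{a,b} A_{ab}\, x_b \partial_a \]
is a linear vector field, and $Zf = X$. By \eqref{eqn:XY}, $\frac{X}{6} + \frac{Y}{8}$ equals $\frac{X}{24}$ plus a multiple of $f$. Therefore
\begin{equation}\label{eqn:almost-Cayley}
g(\partial) f^{s+1} = \left( b_0(s) + \frac{s+1}{24}\, Z \right) f^s \qquad \text{for some } b_0 \in \CC[s].
\end{equation}
We must show that $Zf$ is a constant multiple of $f$.

\medskip\noindent
\emph{Step 3: comparison of poles.} We have $\hat{Z} = -Z' - \operatorname{tr} A$, where $Z' := \sum_{a,b} A_{ab}\, \xi_a \partial_{\xi_b}$. Read \eqref{eqn:almost-Cayley} in $\MM$, where $\Psi$ is a constant multiple of $R\, g^{-s-n/4}$. By \eqref{eqn:shift} it becomes
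\begin{equation}\label{eqn:poles}
\beta(s)\, \frac{R(s+1,\xi)}{R(s,\xi)} = b_0(s) - \frac{s+1}{24} \left( \operatorname{tr} A + \frac{Z' R}{R} - \left(s + \frac{n}{4}\right) \frac{Z' g}{g} \right).
\end{equation}

Let $p \in \CC[\xi]$ be an irreducible factor of $g$, of multiplicity $\mu \geq 1$. Let $k \in \Z$ be the order of $R$ along $p = 0$, in the field $\CC(s)(\xi)$. The substitution $s \mapsto s+1$ preserves this order, so the left side of \eqref{eqn:poles} is regular along $p = 0$. Modulo regular terms, the right side equals
\[ -\frac{s+1}{24} \left( k - \mu \left(s + \frac{n}{4}\right) \right) \frac{Z' p}{p}. \]
The factor in front of $Z'p/p$ is a nonzero element of $\CC[s]$. Hence $p$ divides $Z' p$, and the quotient is constant for reasons of degree.

This holds for every $p$, so $Z' g/g$ is constant. Now put $\xi = \varphi(x)$, so that $x = \nabla \log g(\xi)$. Then
\[ \frac{Zf}{f}(x) = \sum_{a,b} A_{ab}\, x_b \xi_a = \frac{Z' g}{g}(\xi). \]
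Thus $Zf/f$ is constant, and \eqref{eqn:almost-Cayley} is a Cayley identity. Theorem \ref{thm:LFE} completes the proof.
\end{proof}

\end{document}
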